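# A short proof of the exponential equidistribution of periodic points for endomorphisms of $\mathbb P^k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Thélin, Dinh and Kaufmann proved that the periodic points of a holomorphic endomorphism of $\mathbb P^k$ equidistribute exponentially fast. They also proved that all but an exponentially small proportion of these points are strongly repelling and lie in the support of the equilibrium measure. We give a short proof of their full theorem. The main new step is a tail estimate for $\|(Df^n)^{-1}\|$, obtained by integrating one explicit smooth function. The rest is the contraction principle and a partition of unity. The postcritical set plays no role.

## 1. Introduction

Let $f$ be a holomorphic endomorphism of $\mathbb P^k$ of algebraic degree $d\ge2$. Let $\mu$ be its equilibrium measure and $J=\operatorname{supp}\mu$ its small Julia set. Let $P_n$ be the set of fixed points of $f^n$. For $0<\gamma<1$ put
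$$
\lambda=d^{-(1-\gamma)/2},\qquad P_{n,\gamma}=\{a\in P_n\cap J:\ \|Df^n(a)^{-1}\|\le\lambda^n\}.
$$
Norms and distances refer to the Fubini–Study metric. We set $\|Df^n(x)^{-1}\|=\infty$ at critical points of $f^n$.

**Theorem** ([DDK, Theorem 1.1]). *For every $0<\gamma<1$ there are $0<\xi<1$ and $C>0$ with the following property. Let $n\ge1$, and let $Q_n$ be any set with $P_{n,\gamma}\subset Q_n\subset P_n$, counted with or without multiplicities. Then for all $0<\alpha\le1$ and $\phi\in\mathcal C^\alpha(\mathbb P^k)$,*
$$
\Big|\,d^{-kn}\sum_{a\in Q_n}\phi(a)-\int\phi\,d\mu\,\Big|\le C\,\xi^{\alpha n}\|\phi\|_{\mathcal C^\alpha}.
$$

### Previous results

Equidistribution without a rate is due to Lyubich [L] for $k=1$ and to Briend and Duval [BD1] in general. For maps defined over number fields, exponential rates were obtained by Favre and Rivera-Letelier [FRL] and Okuyama [O] for $k=1$, and by Yap [Y] for $k=2$. An unpublished extension to all $k$ by Dinh and Yap is reported in [DDK]. For $k=1$, Gauthier and Vigny [GV] obtained the rate $(nd^{-n})^{1/2}$ for all rational maps and $\mathcal C^1$ test functions.

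To my knowledge, the only proof of the full theorem is that of [DDK]. It has four main ingredients:

1. An estimate for the $\mu$-measure of tubes around hypersurfaces of large degree. It is proved by induction with central projections, using the integrability theorems of [DNS] and [K].
2. A construction of inverse branches away from the postcritical set, using the area method of [BD2] and the Sibony–Wong theorem.
3. The Dinh–Sibony theorem [DS2] on the speed of equidistribution of the preimages of an individual point.
4. Cubical grids whose boundaries have neighbourhoods of small measure, and a double counting argument over pairs of cells.

### What is new

The contribution of this paper is the proof, which uses none of these four ingredients. We quote only the basic properties of $\mu$, the Chern–Levine–Nirenberg inequality and Bézout's theorem; see (F1)–(F3) below. Even the mixing estimate is proved. There are three steps.

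- **Expansion (§3).** We show that $\mu\{\|(Df^n)^{-1}\|\ge t\,d^{-n/2}\}\le Ct^{-\kappa}$, uniformly in $n$.
- **Inverse branches (§4).** The inverse function theorem then gives contracting inverse branches through most points.
- **Counting (§5).** By mixing, the expected number of these branches return to their domain. Each returning branch has a fixed point.

The resulting $\xi$ is explicit in terms of $k,d,\gamma$ and $\sup\|Df\|$. We make no attempt at the sharp rate conjectured in [DDK].

Several ideas are borrowed. Counting periodic points by mixing and contraction, with Bézout's theorem as the upper bound, is the scheme of [BD1]; the use of mixing goes back to Margulis. Splitting the time $n$ into two parts comes from [DDK]. Blocks of length proportional to $n$ are also used for Hénon maps in [DDK2]. Lemma 1 is classical. Bounds $\|(Df^n)^{-1}\|\lesssim d^{-n/2}$ on sets of large measure appear in [BeD], following [BD1], where they are derived from inverse branches. Here the order is reversed: the derivative bound comes first.

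## 2. Preliminaries

The letter $C$ denotes positive constants that depend only on $f$ and $\gamma$. We write $\nu(u)=\int u\,d\nu$ for a measure $\nu$, and we put
$$
L=\max\big(d,\ \sup\|Df\|\big).
$$
The norm $\|\phi\|_{\mathcal C^\alpha}$ is the sum of $\sup|\phi|$ and the $\alpha$-Hölder seminorm. For $\alpha=1$ it is dominated by the usual $\mathcal C^1$ norm.

Let $\omega$ be the Fubini–Study form, with $\int\omega^k=1$. By unitary symmetry, every point is the origin of an affine chart in which $\omega=dd^c\log(1+|z|^2)$. We call such a chart *centred* at that point. With $\omega_0=dd^c|z|^2$, and the distance normalized by $\operatorname{dist}(0,z)=\arctan|z|$, we have
$$
(1+|z|^2)^{-2}\,\omega_0\le\omega\le\omega_0, \tag{1}
$$
$$
\tfrac12|z-z'|\le\operatorname{dist}(z,z')\le|z-z'|\qquad\text{for }|z|,|z'|\le1. \tag{2}
$$

The mass of a positive closed $(1,1)$-current $S$ is $\int S\wedge\omega^{k-1}$. If the mass is $1$, then $S=\omega+dd^cw$ for an $\omega$-plurisubharmonic ($\omega$-psh) function $w$. The form $(f^m)^*\omega$ is cohomologous to $d^m\omega$. Define
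$$
\mu_m=d^{-km}(f^m)^*\omega^k,\qquad \Lambda u(y)=d^{-k}\sum_{f(x)=y}u(x),
$$
where the $d^k$ preimages are counted with multiplicity. The operator $\Lambda=d^{-k}f_*$ preserves continuity, and $\int\Lambda^mu\;\omega^k=\mu_m(u)$.

We use the following standard facts. See [DS1, Chapter 1], and also [GZ] for (F2).

**(F1)** The probability measure $\mu$ equals $(\omega+dd^cg_f)^k$ for a continuous $\omega$-psh function $g_f$, and $f^*\mu=d^k\mu$. Hence $\mu$ is invariant, $f^{-1}(J)=J$, and for bounded Borel functions $u,v$,
$$
\mu\big(u\cdot(v\circ f^m)\big)=\mu(v\,\Lambda^mu).
$$

**(F2)** Every $\omega$-psh function $w$ satisfies $\mu\big(|w-\int w\,\omega^k|\big)\le C$.

Indeed, we may assume $\max w=0$. Such functions form a bounded subset of $L^1(\omega^k)$, and the Chern–Levine–Nirenberg inequality gives $\mu(|w|)\le\int|w|\,\omega^k+2k\sup|g_f|$.

**(F3)** Counted with multiplicity, $P_n$ has $1+d^n+\dots+d^{kn}\le(1+2d^{-n})\,d^{kn}$ points.

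The next lemma is the $dd^c$-method of Dinh and Sibony [DS1]. The mixing estimate (4) goes back to Fornæss and Sibony.

**Lemma 1.** *Let $u$ be a smooth real function with $dd^cu\ge-S$, where $S$ is a smooth positive closed $(1,1)$-form of mass $M>0$. For all $m\ge0$ and all Borel functions $v$ with $|v|\le1$,*
$$
|\mu(u)-\mu_m(u)|\le CMd^{-m}, \tag{3}
$$
$$
\big|\mu\big(u\cdot(v\circ f^m)\big)-\mu(u)\mu(v)\big|\le CMd^{-m}. \tag{4}
$$

*Proof.* The positive closed current $d^{-km}(f^m)_*S$ has mass
$$
d^{-km}\int S\wedge(f^m)^*\omega^{k-1}=Md^{-m}.
$$
Write it as $Md^{-m}(\omega+dd^cw_1)$ with $w_1$ an $\omega$-psh function. Then $w_2=w_1+M^{-1}d^m\Lambda^mu$ satisfies $dd^cw_2\ge-\omega$. Since $\Lambda^mu$ is continuous, $w_2$ is $\omega$-psh. Applying (F2) to $w_1$ and $w_2$ gives
$$
\mu\big(|\Lambda^mu-\mu_m(u)|\big)\le CMd^{-m}.
$$
As $\mu(\Lambda^mu)=\mu(u)$, this implies (3). Consequently $\mu(|\Lambda^mu-\mu(u)|)\le CMd^{-m}$, and (4) follows from (F1). ∎

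## 3. Expansion

**Proposition 2.** *Let $\kappa=\dfrac{\log d}{k\log L}$. For all $n\ge1$ and $t>0$,*
$$
\mu\big\{x:\ \|Df^n(x)^{-1}\|\ge t\,d^{-n/2}\big\}\le C\,t^{-\kappa}.
$$

*Proof.* We may assume $t\ge1$. Put $h=f^n$, and let $0\le\sigma_1\le\dots\le\sigma_k$ be the eigenvalues of $h^*\omega$ with respect to $\omega$. Then $\sigma_1=\|(Dh)^{-1}\|^{-2}$, so the set to be estimated is $\{\sigma_1\le\tau\}$, where $\tau=d^nt^{-2}$. For $s>0$ consider the smooth function
$$
u_s=\log\frac{(s\omega+h^*\omega)^k}{\omega^k}=\sum_{i=1}^k\log(s+\sigma_i).
$$

*Step 1. For every $s>0$,*
$$
dd^cu_s\ge-2k\,(\omega+h^*\omega). \tag{5}
$$

Fix $x$, and use charts centred at $x$ and $h(x)$. Let $h'$ be the Jacobian matrix of $h$ and $h'^{\dagger}$ its conjugate transpose. By (1), near $z=0$ we have $\omega^k\le\omega_0^k$ and
$$
s\omega+h^*\omega\ge(1+|z|^2)^{-2}(1+|h|^2)^{-2}\,(s\omega_0+h^*\omega_0).
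$$
Taking determinants gives
$$
u_s\ge\log\det(sI+h'^{\dagger}h')-2k\log(1+|z|^2)-2k\log(1+|h|^2),
$$
with equality at $z=0$. The difference of the two sides has a minimum at $0$, so its $dd^c$ is nonnegative there.

By the Cauchy–Binet formula, $\det(sI+h'^{\dagger}h')$ is the sum of the squared moduli of the $k\times k$ minors of the holomorphic $2k\times k$ matrix $\binom{\sqrt s\,I}{h'}$. Its logarithm is therefore psh. This proves (5) at $x$.

*Step 2. The test function.* Let
$$
\psi=u_{2\tau}-u_\tau=\sum_{i=1}^k\log\Big(1+\frac{\tau}{\tau+\sigma_i}\Big).
$$
Then $\psi\ge0$ everywhere, and $\psi\ge\log\frac32$ on $\{\sigma_1\le\tau\}$. So it suffices to show that $\mu(\psi)\le Ct^{-\kappa}$.

From $\log(1+a)\le a$ we get $\psi\,\sigma_1\cdots\sigma_k\le\tau\sum_i\prod_{j\ne i}\sigma_j$. In terms of forms, this reads
$$
\psi\,(h^*\omega)^k\le k\tau\;\omega\wedge(h^*\omega)^{k-1}.
$$
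The right side has integral $k\tau d^{(k-1)n}$. Hence
$$
\mu_n(\psi)\le k\,t^{-2}. \tag{6}
$$

*Step 3. Passing from $\mu_n$ to $\mu$.* Let $m\ge0$. Pulling back the inequality $(f^m)^*\omega\le L^{2m}\omega$ by $h$ gives $\mu_{n+m}\le d^{-km}L^{2km}\mu_n$. By (5), we can apply (3) to both $u_\tau$ and $u_{2\tau}$, with $M=2k(1+d^n)$ and with $n+m$ in place of $m$. Together with (6), this gives
$$
\mu(\psi)\le\mu_{n+m}(\psi)+Cd^{-m}\le k\,d^{-km}L^{2km}t^{-2}+Cd^{-m}.
$$
Choose $m$ with $L^{km}\le t<L^{k(m+1)}$. Then $\mu(\psi)\le Cd^{-m}$. Since $t^\kappa<d^{m+1}$, we get $\mu(\psi)\le Ct^{-\kappa}$. ∎

## 4. Inverse branches

For $m\ge1$ and $0<r\le1$, let $G(m,r)$ be the set of points $x$ for which there is a holomorphic map $g:B(f^m(x),r)\to\mathbb P^k$ such that
$$
f^m\circ g=\mathrm{id},\qquad g(f^m(x))=x,\qquad g\text{ is }\lambda^m\text{-Lipschitz}.
$$
This set is closed, by the Arzelà–Ascoli theorem, and it grows as $r$ decreases. Put
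$$
b(m,r)=1-\mu(G(m,r)).
$$

A $\lambda^q$-Lipschitz map $g$ sends $B(y,r)$ into $B(g(y),\lambda^qr)$. So branches can be composed:
$$
G(p,r')\cap f^{-p}\big(G(q,r)\big)\subset G(p+q,r)\qquad\text{if }r'\ge\lambda^qr. \tag{7}
$$
Taking $r'=r$ and using the invariance of $\mu$, we obtain
$$
b(p+q,r)\le b(p,r)+b(q,r). \tag{8}
$$

**Lemma 3.** *There is $\ell_0\ge1$ such that, for $\ell\ge\ell_0$, every $x$ with $\|Df^\ell(x)^{-1}\|\le\lambda^\ell/4$ belongs to $G(\ell,L^{-3\ell})$.*

*Proof.* This is the inverse function theorem with constants. Let $h$ be $f^\ell$ read in charts centred at $x$ and $f^\ell(x)$, and let $A=h'(0)$. By (1), $\|A^{-1}\|\le\lambda^\ell/4$.

Since $f^\ell$ is $L^\ell$-Lipschitz, $h$ maps $\{|z|<L^{-\ell}/2\}$ into the unit ball. By Cauchy's estimates, its second derivatives are bounded by $CL^{2\ell}$ on $\{|z|\le L^{-\ell}/4\}$. So for $\ell\ge\ell_0$, with $\ell_0$ independent of $x$,
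$$
\|h'(z)-A\|\le1\qquad\text{on }K=\{|z|\le2L^{-3\ell}\}.
$$

For $w\in K$, the map $T_w(z)=z-A^{-1}(h(z)-w)$ is $\frac14$-Lipschitz on $K$, and $|T_w(0)|\le|w|/4$. Thus $T_w$ is a contraction of $K$ into itself. Its fixed point $g(w)$ satisfies $h(g(w))=w$, and $g(0)=0$. The map $g$ is holomorphic in the interior of $K$, as the uniform limit of the maps $w\mapsto T_w^j(0)$. Moreover,
$$
|g(w)-g(w')|\le\tfrac14|g(w)-g(w')|+\tfrac14\lambda^\ell|w-w'|.
$$
So $g$ is $\frac13\lambda^\ell$-Lipschitz for the Euclidean distance. By (2), it is $\lambda^\ell$-Lipschitz for the Fubini–Study distance, and $K$ contains $B(f^\ell(x),L^{-3\ell})$. ∎

**Proposition 4.** *Define $\beta\in(0,1)$ by $L^{6\beta}=d^{\kappa\gamma/2}$. For $m\ge1$ and $\lambda^m\le r\le1$,*
$$
b(m,r)\le C\,m\,r^\beta.
$$

*Proof.* Apply Proposition 2 with $n=j$ and $t=d^{\gamma j/2}/4$, so that $t\,d^{-j/2}=\lambda^j/4$. Lemma 3 then gives
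$$
b(j,L^{-3j})\le Cd^{-\kappa\gamma j/2}=CL^{-6\beta j}\qquad(j\ge\ell_0). \tag{9}
$$

Let $\ell\ge0$ be the integer with $L^{-6(\ell+1)}<r\le L^{-6\ell}$. If $\ell<\ell_0$, then $r$ is bounded below and the claim is trivial. Suppose $\ell\ge\ell_0$. Since $r\ge\lambda^m\ge L^{-m}$, we have $\ell\le m$. Hence $m$ is a sum of at most $m$ integers $j\in[\ell,2\ell]$. Each of them satisfies $r\le L^{-3j}$, so (9) gives $b(j,r)\le CL^{-6\beta\ell}\le Cr^\beta$. Now apply (8). ∎

## 5. Counting

**Lemma 5.** *Suppose that $\lambda^n\le\frac12$, $0<r\le1$ and $y\in J$. There is an injective map*
$$
\{x\in f^{-n}(y)\cap G(n,r):\ \operatorname{dist}(x,y)\le r/4\}\longrightarrow P_{n,\gamma},\qquad x\mapsto a(x),
$$
*such that $\operatorname{dist}(a(x),x)\le\lambda^n$.*

*Proof.* Let $g$ be the branch on $B(y,r)$ with $g(y)=x$. It is a contraction of $\overline B(y,r/2)$ into itself, because $\lambda^nr/2+r/4\le r/2$. Let $a=a(x)=\lim_jg^j(y)$ be its fixed point. Then $a\in J$, since $J$ is closed and $f^{-1}(J)=J$. Also $f^n(a)=a$ and $\|Df^n(a)^{-1}\|=\|Dg(a)\|\le\lambda^n$. So $a\in P_{n,\gamma}$, and
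$$
\operatorname{dist}(a,x)=\operatorname{dist}(g(a),g(y))\le\lambda^n.
$$
If two such branches have the same fixed point $a$, they agree near $a$, because $f^n$ is injective near $a$. They then agree on the connected set $B(y,r)$, and in particular at $y$. ∎

### Proof of the Theorem

Let $\nu=d^{-kn}\sum_{a\in Q_n}\delta_a$, with or without multiplicities. By (F3), $\nu(1)\le1+2d^{-n}\le2$. Finitely many values of $n$ can therefore be absorbed into $C$, and we assume $n\ge2$ and $\lambda^n\le\frac12$. Put
$$
q=\lfloor n/2\rfloor,\qquad p=n-q,\qquad r=\lambda^{\beta q/(4k+4)},\qquad G=G(n,r).
$$
Since $d^{-1}\le\lambda$ and $\beta<1$,
$$
\max(\lambda^n,d^{-p})\le\lambda^p\le\lambda^q\le\lambda^{\beta q}=r^{4k+4}\le r. \tag{10}
$$
Proposition 4 thus applies to the pairs $(q,r)$ and $(p,\lambda^q)$. It gives
$$
b(q,r)\le Cn\,r^\beta,\qquad b(p,\lambda^q)\le Cn\,r^{4k+4}. \tag{11}
$$

Take a smooth partition of unity $\chi_1,\dots,\chi_N\ge0$ on $\mathbb P^k$ with
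$$
N\le Cr^{-2k},\qquad\operatorname{diam}(\operatorname{supp}\chi_i)\le r/4,\qquad\|\chi_i\|_{\mathcal C^2}\le Cr^{-2}.
$$
For instance, take bump functions around the points of a maximal $r/16$-separated set and divide by their sum. We estimate from both sides the quantity
$$
I_i=\mu\big(\mathbf 1_G\,\chi_i\cdot(\chi_i\circ f^n)\big).
$$

*Upper bound.* Let $y\in J\cap\operatorname{supp}\chi_i$. The points $x\in f^{-n}(y)\cap G\cap\operatorname{supp}\chi_i$ are simple preimages of $y$, and there are at most $d^{kn}$ of them. Lemma 5 sends them to distinct points $a(x)\in Q_n$ with $\chi_i(x)\le\chi_i(a(x))+Cr^{-2}\lambda^n$. Therefore
$$
\Lambda^n(\mathbf 1_G\chi_i)(y)\le\nu(\chi_i)+Cr^{-2}\lambda^n.
$$
Integrate against $\chi_i(y)\,d\mu(y)$. By (F1) and (10),
$$
I_i\le\mu(\chi_i)\,\nu(\chi_i)+Cr^{4k+2}. \tag{12}
$$

*Lower bound.* Put $v_i=\mathbf 1_{G(q,r)}\cdot(\chi_i\circ f^q)$. By (7) with $r'=\lambda^q$, we have $\mathbf 1_G\cdot(\chi_i\circ f^n)\ge v_i\circ f^p$ on $G(p,\lambda^q)$. Hence
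$$
I_i\ge\mu\big(\chi_i\cdot(v_i\circ f^p)\big)-b(p,\lambda^q).
$$
The mixing estimate (4) requires no regularity of $v_i$. Apply it with $u=\chi_i$, $M=Cr^{-2}$ and $m=p$. By (10) and (11),
$$
I_i\ge\mu(\chi_i)\,\mu(v_i)-Cn\,r^{4k+2}. \tag{13}
$$

*Comparison.* Write $s_+=\max(s,0)$. By invariance, $\mu(v_i)\le\mu(\chi_i)$. So (12) and (13) give
$$
\big(\mu(v_i)-\nu(\chi_i)\big)_+^2\le\mu(\chi_i)\,\big(\mu(v_i)-\nu(\chi_i)\big)_+\le Cn\,r^{4k+2}.
$$
The nonnegative numbers $\mu(\chi_i)-\mu(v_i)$ add up to $b(q,r)$, because $\sum_iv_i=\mathbf 1_{G(q,r)}$. Hence, by (11),
$$
\sum_i\big(\mu(\chi_i)-\nu(\chi_i)\big)_+\le b(q,r)+CN\sqrt n\;r^{2k+1}\le Cn\,r^\beta.
$$
Now use $|s|=2s_+-s$ and the Bézout bound $\nu(1)-1\le2d^{-n}\le 2r$. We obtain
$$
\sum_i|\mu(\chi_i)-\nu(\chi_i)|\le Cn\,r^\beta+\nu(1)-1\le Cn\,r^\beta. \tag{14}
$$

*Conclusion.* Choose points $x_i\in\operatorname{supp}\chi_i$. The function $\sum_i\phi(x_i)\chi_i$ differs from $\phi$ by at most $r^\alpha\|\phi\|_{\mathcal C^\alpha}$ at every point. So (14) yields
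$$
|\nu(\phi)-\mu(\phi)|\le C\,(r^\alpha+n\,r^\beta)\,\|\phi\|_{\mathcal C^\alpha}.
$$
Set
$$
\xi=\lambda^{\beta^2/(16k+16)},\qquad\text{where}\quad\beta=\frac{\gamma}{12k}\Big(\frac{\log d}{\log L}\Big)^2
$$
is the exponent of Proposition 4. Then $r\le r^\beta\le C\xi^{2n}$. Hence $r^\alpha+n\,r^\beta\le C\xi^{\alpha n}$, with $C$ and $\xi$ independent of $\alpha$. This proves the Theorem. ∎

## 6. Two consequences

Take $\phi=1$ and $Q_n=P_{n,\gamma}$ in the Theorem and compare with (F3). This shows that $P_n\setminus P_{n,\gamma}$ has $O(\xi^nd^{kn})$ points, counted with multiplicity. The same bound therefore holds for the non-repelling points of $P_n$ and for the points of $P_n$ outside $J$. This is [DDK, Corollary 1.2].

Take $t=n^{2/\kappa}$ in Proposition 2 and apply the Borel–Cantelli lemma. For $\mu$-almost every $x$ and all large $n$, we get $\|Df^n(x)^{-1}\|\le n^{2/\kappa}d^{-n/2}$. This reproves the theorem of Briend and Duval [BD1] that all Lyapunov exponents of $\mu$ are at least $\frac12\log d$.

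## References

[BeD] F. Berteloot, C. Dupont, *Une caractérisation des endomorphismes de Lattès par leur mesure de Green*, Comment. Math. Helv. 80 (2005), 433–454.

[BD1] J.-Y. Briend, J. Duval, *Exposants de Liapounoff et distribution des points périodiques d'un endomorphisme de $\mathbb{CP}^k$*, Acta Math. 182 (1999), 143–157.

[BD2] J.-Y. Briend, J. Duval, *Deux caractérisations de la mesure d'équilibre d'un endomorphisme de $\mathbb P^k(\mathbb C)$*, Publ. Math. IHÉS 93 (2001), 145–159.

[DDK] H. de Thélin, T.-C. Dinh, L. Kaufmann, *Exponential equidistribution of periodic points for endomorphisms of $\mathbb P^k$*, arXiv:2409.19787.

[DDK2] H. de Thélin, T.-C. Dinh, L. Kaufmann, *Quantitative dynamics of complex Hénon maps*, arXiv:2609.36105.

[DNS] T.-C. Dinh, V.-A. Nguyên, N. Sibony, *Exponential estimates for plurisubharmonic functions and stochastic dynamics*, J. Differential Geom. 84 (2010), 465–488.

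[DS1] T.-C. Dinh, N. Sibony, *Dynamics in several complex variables: endomorphisms of projective spaces and polynomial-like mappings*, in Holomorphic Dynamical Systems, Lecture Notes in Math. 1998, Springer, 2010, 165–294.

[DS2] T.-C. Dinh, N. Sibony, *Equidistribution speed for endomorphisms of projective spaces*, Math. Ann. 347 (2010), 613–626.

[FRL] C. Favre, J. Rivera-Letelier, *Équidistribution quantitative des points de petite hauteur sur la droite projective*, Math. Ann. 335 (2006), 311–361.

[GV] T. Gauthier, G. Vigny, *Quantitative equidistribution of periodic points for rational maps*, arXiv:2505.02608.

[GZ] V. Guedj, A. Zeriahi, *Intrinsic capacities on compact Kähler manifolds*, J. Geom. Anal. 15 (2005), 607–639.

[K] L. Kaufmann, *A Skoda-type integrability theorem for singular Monge–Ampère measures*, Michigan Math. J. 66 (2017), 581–594.

[L] M. Lyubich, *Entropy properties of rational endomorphisms of the Riemann sphere*, Ergodic Theory Dynam. Systems 3 (1983), 351–385.

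[O] Y. Okuyama, *Effective divisors on the projective line having small diagonals and small heights and their application to adelic dynamics*, Pacific J. Math. 280 (2016), 141–175.

[Y] J. W. Yap, *Quantitative equidistribution of small points for canonical heights*, arXiv:2410.21679.
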